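\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\z}{\mathbb Z}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{A short proof of uniform uniform exponential growth for
non-proper HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the finitely generated subgroups of a torsion free group $K$,
other than the small ones, have growth constants bounded away from 1.
Button showed that $K\rtimes_\alpha\z$ inherits this property when small
means cyclic (with $\z\times\z$ and the Klein bottle group admitted in the
extension) or, for $\alpha$ without periodic conjugacy classes, free abelian
of bounded rank. We give a short elementary proof, using a counting argument
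of Milnor and the Cayley--Hamilton theorem.
\end{abstract}

\section{Introduction}

Given a group $G$ with a finite generating set $A$, write $|g|$ for the word
length of $g\in G$ and $\gamma_A(n)$ for the number of $g$ with $|g|\leq n$.
By submultiplicativity $\gamma_A(n)^{1/n}$ converges to a limit
$\omega(G,A)$, and the infimum of these limits over all $A$ is the growth
constant $\omega(G)$. The condition $\omega(G)>1$ is called uniform
exponential growth, and Wilson \cite{wil} showed that it is strictly stronger
than exponential growth. When one lower bound $k>1$ serves for a whole class
of groups, we speak of uniform uniform exponential growth.

Bucher and de la Harpe \cite{bdlh} obtained the bound $2^{1/4}$ for finitely
generated HNN extensions other than the non-proper ones, which are the
semidirect products $K\rtimes_\alpha\z$. For these, the case where $K$ is free
of finite rank is due to Ceccherini-Silberstein and Grigorchuk \cite{csgr}.
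Button \cite{but} asked only that $K$ be torsion free and that its finitely
generated subgroups, apart from some small exceptions, have growth constant
at least $u>1$. He deduced a statement of the same kind for
$K\rtimes_\alpha\z$. Later Kropholler, Lyman and Ng \cite{kln} treated
extensions of hyperbolic and right-angled Artin groups. They allow far more
general quotients but use the particular structure of the kernel, and we know
of no other proof of Button's theorem in its full generality.

We keep the starting point of \cite{but}, which is to take a commutator $x$
of two generators and study the subgroup $L$ generated by the conjugates
$t^ixt^{-i}$, for $t$ another generator. The difficulty is that the growth
hypothesis only makes the first few conjugates commute, whereas the number of
conjugates needed to generate $L$ is not known to be bounded. In \cite{but}
this is overcome by a case analysis involving the Alexander polynomial and a
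descent, one prime at a time, through quotients by successive centres. That
proof also uses a splitting theorem together with \cite{bdlh}, and the
estimate of Blanksby and Montgomery \cite{bm} for algebraic integers. None of
these is needed here. Our new step is to apply the Cayley--Hamilton theorem
once, to a finite quotient of the centre of $L$, which shows directly that $L$
is abelian. The only result on growth that we quote is that finitely generated
virtually nilpotent groups have polynomial growth \cite{wolf}.

Section 2 contains this step and a lemma of Milnor. In Section 3 we deduce the
case where the small subgroups are cyclic (\cite{but} Theorem 3.1 and
Corollary 3.2), with a slightly better constant, and in Section 4 the case
where they are free abelian of bounded rank (\cite{but} Theorem 5.3 and
Corollary 5.4). In Section 5 we see that replacing $x$ by $x^2$ takes care of
the Klein bottle group (\cite{but} Theorem 6.1 and Corollary 6.2), without the
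assumption made there that $K$ is locally indicable.

\section{Conjugates of a single element}

Throughout, $d$ is a positive integer. When a group $S$ and a finite
generating set $A$ have been fixed we put $\omega=\omega(S,A)$, and for
$t,x\in S$ we put
\[x_i=t^ixt^{-i},\qquad L=\langle x_i:i\in\z\rangle.\]
The first lemma is Milnor's (\cite{mil} Lemma 1), with a record kept of the
lengths. See also \cite{breu} Lemma 6.1.

\begin{lem}\label{milnor}
If $\omega^{|x|+|t|}<2$ then there is a relation
\begin{equation}\label{rel}
x_0^{\epsilon_0}\cdots x_m^{\epsilon_m}=x_0^{\delta_0}\cdots x_m^{\delta_m}
\end{equation}
with all exponents in $\{0,1\}$, $\epsilon_0\neq\delta_0$ and
$\epsilon_m\neq\delta_m$. Moreover $L$ is finitely generated.
\end{lem}
\begin{proof}
The $2^n$ words
\[(x^{\epsilon_0}t)\cdots(x^{\epsilon_{n-1}}t)
=x_0^{\epsilon_0}\cdots x_{n-1}^{\epsilon_{n-1}}t^n,
\qquad \epsilon_i\in\{0,1\},\]
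have length at most $n(|x|+|t|)$, so for large $n$ two of them are equal in
$S$. Cancelling common factors at both ends and conjugating by a power of $t$
gives (\ref{rel}). As each of $x_0$ and $x_m$ occurs just once in this
relation, we have
\[\langle x_0,\ldots,x_{m-1}\rangle=\langle x_0,\ldots,x_m\rangle
=\langle x_1,\ldots,x_m\rangle.\]
This subgroup is therefore normalised by $t$, so it equals $L$.
\end{proof}

The next lemma is purely algebraic. Its proof begins with Button's observation
that a power of $x$ is central, which we express in terms of
commensurability. The second paragraph replaces the rest of his analysis
of $L$.

\begin{lem}\label{key}
Let $L$ be a finitely generated torsion free group which does not contain
$\z^{d+1}$. Suppose that $L$ is generated by the orbit $x_i=\phi^i(x)$,
$i\in\z$, of an element $x$ under an automorphism $\phi$. If $x_0,\ldots,x_d$
commute with each other then $L$ is abelian.
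\end{lem}
\begin{proof}
Finitely many of the $x_i$ generate $L$, so on applying a power of $\phi$ we
have $L=\langle x_0,\ldots,x_m\rangle$ for some $m$. Set
$P=\langle x_0,\ldots,x_{d-1}\rangle$ and $Q=\langle x_0,\ldots,x_d\rangle$.
The abelian group $Q$ has rank at most $d$, so there is a relation
$x_0^{a_0}\cdots x_j^{a_j}=e$ with $j\leq d$ and $a_j\neq 0$. Applying
$\phi^{d-j}$ gives $x_d^{a_j}\in P$. Thus $P$ has finite index in $Q$, and so
does $\phi(P)\leq Q$ because it has the same rank as $P$. Hence $P$ is
commensurable with $\phi(P)$, and so with every $\phi^i(P)$. Choose $N\geq 1$
such that $x^N\in\phi^i(P)$ for $0\leq i\leq m$. Since $\phi^i(P)$ is abelian
and contains $x_i$, the element $x^N$ lies in the centre $Z$ of $L$.

Let $Z^N=\{z^N:z\in Z\}$. Every finitely generated subgroup of $Z$ can be
generated by $d$ elements, so every finitely generated subgroup of $Z/Z^N$ has
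order at most $N^d$. Thus $Z/Z^N$ is finite and is itself generated by $d$
elements. The action of $\phi$ on these generators is described by a
$d\times d$ integer matrix, so by the Cayley--Hamilton theorem there is a
monic integer polynomial $p(T)=c_0+\cdots+c_{d-1}T^{d-1}+T^d$ such that
$p(\phi)$ maps $Z$ into $Z^N$. Put
\[y=x_0^{c_0}\cdots x_{d-1}^{c_{d-1}}x_d.\]
As $Q$ is abelian, $y^N=p(\phi)(x^N)=z^N$ for some $z\in Z$. Then
$(yz^{-1})^N=e$, and $y=z$ because $L$ is torsion free. Therefore
$x_d\in PZ$, which means that $\phi$ maps the abelian group $PZ$ into itself.
So $PZ$ contains $x_0,\ldots,x_m$ and is the whole of $L$.
\end{proof}

We return to $S$ and $A$. If $t\in A$ then a product of $n$ elements
$x_i^{\pm1}$ with $0\leq i\leq d$ can be written as
\[t^{i_1}x^{\pm1}t^{i_2-i_1}x^{\pm1}\cdots
t^{i_n-i_{n-1}}x^{\pm1}t^{-i_n},\]
which has length at most $n(|x|+d)+d$. Consequently
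\begin{equation}\label{window}
\omega(\langle x_0,\ldots,x_d\rangle)\leq\omega^{|x|+d}.
\end{equation}

\begin{prop}\label{small}
Let $u>1$ and let $K$ be a torsion free group in which every finitely
generated subgroup $H$ with $\omega(H)<u$ is free abelian of rank at most $d$.
Let $S=\langle A\rangle$ be a subgroup of $K\rtimes_\alpha\z$, and take
$t\in A$ and $x\in S\cap K$. If $\omega^{|x|+d}<\min(u,2)$ then $L$ is free
abelian of rank at most $d$.
\end{prop}
\begin{proof}
The group $L$ lies in $K$, so it is torsion free and does not contain
$\z^{d+1}$, whose growth constant is 1. It is finitely generated by
Lemma \ref{milnor}, and $x_0,\ldots,x_d$ commute by (\ref{window}). Now apply
Lemma \ref{key}, with $\phi$ being conjugation by $t$.
\end{proof}

\section{The cyclic case}

The bound obtained in \cite{but} for this case is $\min(u^{1/6},2^{1/16})$.
As there, the plan is to show that if $S$ grows slowly then each commutator of
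generators spans a normal subgroup, which forces $S$ to be virtually
nilpotent. We do not need $K$ to be finitely generated.

\begin{thm}\label{cyclic}
Let $u>1$ and let $K$ be a torsion free group in which every finitely
generated subgroup $H$ with $\omega(H)<u$ is cyclic. Let $\alpha$ be any
automorphism of $K$. Then each finitely generated subgroup $S$ of
$G=K\rtimes_\alpha\z$ satisfies
\[\omega(S)\geq\min(u,2)^{1/5},\]
unless it is trivial, $\z$, $\z\times\z$ or the Klein bottle group.
\end{thm}
\begin{proof}
Suppose that $S$ has a finite generating set $A$ with $\omega^5<\min(u,2)$.
Let $x=[a,b]$ where $a,b\in A$, so that $x\in K$ and $|x|\leq 4$. For each
$t\in A$, Proposition \ref{small} with $d=1$ shows that $L$ is trivial or
infinite cyclic. As $t$ normalises $L$, we get $txt^{-1}=x^{\pm1}$. Hence
$\langle x\rangle$ is normal in $S$, and its centraliser has index at most 2.

Let $D$ be the subgroup generated by these finitely many commutators and let
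$C$ be its centraliser in $S$. Then $D$ is normal, $S/D$ is abelian and $C$
has finite index in $S$. Since $[C,C]\leq D$ commutes with $C$, the group $C$
is nilpotent. So $S$ is virtually nilpotent, and its subgroup $S\cap K$ is
finitely generated and of polynomial growth. By hypothesis $S\cap K$ is then
trivial or infinite cyclic. As $S/(S\cap K)$ embeds in $\z$, the group $S$ is
one of the four listed.
\end{proof}

\begin{co}
If moreover $K$ is finitely generated and not cyclic then
$\omega(G)\geq\min(u,2)^{1/5}$.
\end{co}
\begin{proof}
Here $G$ contains the group $K$ of exponential growth, so it is not one of the
four exceptions.
\end{proof}

\section{Automorphisms without periodic conjugacy classes}

An automorphism $\alpha$ of $K$ is said to have a periodic conjugacy class if
$\alpha^j(v)$ is conjugate in $K$ to $v$ for some $j\neq 0$ and some
$v\neq e$. An element of $G=K\rtimes_\alpha\z$ outside $K$ acts on $K$ as a
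non-zero power of $\alpha$ followed by an inner automorphism. So if $\alpha$
has no periodic conjugacy classes then
\begin{equation}\label{free}
\mbox{no element of $G\setminus K$ commutes with an element of
$K\setminus\{e\}$.}
\end{equation}

Once $L$ is known to be free abelian we are on familiar ground. The relation
(\ref{rel}) bounds the eigenvalues of $t$ on $L$, as in \cite{alp} Lemma 2.4,
and Kronecker's pigeonhole argument \cite{kron} then shows that they are roots
of unity. For this purpose let $\Lambda$ be the set of complex numbers which
occur as a root of some monic integer polynomial of degree at most $d$ having
all its roots of modulus less than 2. Such polynomials have bounded
coefficients, so $\Lambda$ is finite. We put $r=|\Lambda|+1$, which depends
only on $d$.

\begin{thm}\label{abelian}
Let $u>1$ and let $K$ be a torsion free group in which every finitely
generated subgroup $H$ with $\omega(H)<u$ is free abelian of rank at most $d$.
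Let $\alpha$ be an automorphism of $K$ without periodic conjugacy classes, and
set
\[k=\min(u,2)^{1/(4+d+r)}>1.\]
Then each finitely generated subgroup $S$ of $G=K\rtimes_\alpha\z$ satisfies
$\omega(S)\geq k$, unless it is free abelian of rank at most $d$.
\end{thm}
\begin{proof}
Suppose that $S$ has a finite generating set $A$ with $\omega<k$. As $k<u$, it
is enough to show that $S$ lies in $K$ or is infinite cyclic. Assume that
neither holds and take $t\in A\setminus K$. Then $S\cap K$ is non-trivial, so
$S$ is not abelian by (\ref{free}). Choose $x=[a,b]\neq e$ with $a,b\in A$.
By Proposition \ref{small} we have $L\cong\z^n$ with $1\leq n\leq d$. Let
$M\in GL(n,\z)$ be the matrix of conjugation by $t$ on $L$.

For $1\leq q\leq r$ we have $\omega^{4+q}<2$, so Lemma \ref{milnor} applies
with $t^q$ in place of $t$. In additive notation the relation (\ref{rel})
becomes $f(M^q)x=0$, where $f$ is a non-zero polynomial with coefficients in
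$\{0,\pm1\}$. The vectors $M^ix$ generate $L$, so $f(M^q)=0$. Every root of
$f$ has modulus less than 2, because $|\zeta|^m>1+|\zeta|+\cdots+|\zeta|^{m-1}$
whenever $|\zeta|\geq 2$. On considering the characteristic polynomial of
$M^q$, we see that its eigenvalues all lie in $\Lambda$.

Now let $\lambda$ be an eigenvalue of $M$. The $r$ non-zero numbers
$\lambda,\lambda^2,\ldots,\lambda^r$ lie in $\Lambda$, so two of them coincide
and $\lambda^j=1$ for some $j\geq 1$. The integer matrix $M^j-I$ is then
singular, so it kills a non-zero vector of $\z^n$. Thus $t^j\notin K$ commutes
with a non-trivial element of $L\leq K$, contrary to (\ref{free}).
\end{proof}

\begin{co}
If moreover $K$ is finitely generated and non-trivial then $\omega(G)\geq k$.
\end{co}
\begin{proof}
By (\ref{free}) the group $G$ is not abelian.
\end{proof}

\section{Allowing the Klein bottle group}

In \cite{but} the Klein bottle group requires a separate argument, for which
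$K$ is assumed to be locally indicable. We need only the fact that any two
squares in $\langle g,h\,|\,hgh^{-1}=g^{-1}\rangle$ commute, as they lie in
the abelian subgroup $\langle g,h^2\rangle$ of index 2.

\begin{thm}
Let $u>1$ and let $K$ be a torsion free group in which every finitely
generated subgroup $H$ with $\omega(H)<u$ is free abelian of rank at most $d$
or is the Klein bottle group. Let $\alpha$ be an automorphism of $K$ without
periodic conjugacy classes, and set $k=\min(u,2)^{1/(8+d+r)}$. Then each
finitely generated subgroup $S$ of $G=K\rtimes_\alpha\z$ satisfies
$\omega(S)\geq k$, unless it is free abelian of rank at most $d$ or is the
Klein bottle group. If $K$ is finitely generated and non-trivial then
$\omega(G)\geq k$.
\end{thm}
\begin{proof}
Both claims follow if we show that $S$ lies in $K$ or is infinite cyclic
whenever it has a finite generating set $A$ with $\omega<k$. If not, then as
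in the proof of Theorem \ref{abelian} there are $t\in A\setminus K$ and a
commutator $y\neq e$ of two elements of $A$. This time we put $x=y^2$, so that
$x\neq e$ and $|x|\leq 8$. By (\ref{window}) applied to $y$, the conjugates
$t^iyt^{-i}$ for $0\leq i\leq d$ generate an abelian group or a Klein bottle
group. In either case their squares $x_0,\ldots,x_d$ commute. As $K$ still
does not contain $\z^{d+1}$, Lemmas \ref{milnor} and \ref{key} give
$L\cong\z^n$ with $1\leq n\leq d$. The last two paragraphs of the proof of
Theorem \ref{abelian}, with $8+q$ in place of $4+q$, now yield the same
contradiction.
\end{proof}

\end{document}
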